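# How many copies does homodyne tomography need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homodyne tomography reconstructs a state of light with an error that decreases as the inverse square root of the number of data. We determine how the cost depends on the size of the state. For states of rank at most $r$ with fewer than $d$ photons, $4\le r\le d$, the number of copies needed for a small trace-norm error $\epsilon$ is of order $\min\{(rd)^{3/2}/\epsilon^2,\ r^2d/\epsilon^4\}$. The first regime is determined up to constants and the second up to logarithms. The lower bound covers adaptive phases and arbitrary data processing. At full rank the cost is of order $d^3/\epsilon^2$, which is optimal among all single-copy measurements. We also treat every detector efficiency $\eta>0$, and show that the full-rank cost is polynomial in $d$ exactly when $1-\eta=O(\log d/d)$.

**Keywords:** Homodyne detection, quantum state reconstruction, sample complexity, low-rank states, noise deconvolution.

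## 1. Introduction

Every estimate of a quantum state is made from finitely many copies. For a mode of light the standard procedure, reviewed by D'Ariano, Maccone and Sacchi [1], measures a random quadrature on each copy and averages a kernel over the outcomes. With $N$ data, each matrix element has an error of order $1/\sqrt N$, provided that the detector efficiency $\eta$ exceeds $1/2$. This does not say when the state as a whole is known, since the errors of many correlated matrix elements add up.

How many copies are enough? Let $\mathcal H_d$ be the span of the Fock states $|0\rangle,\dots,|d-1\rangle$, with $d\ge2$, and let $\mathcal S(d,r)$ be the set of states on $\mathcal H_d$ of rank at most $r$. A homodyne experiment measures one quadrature on each copy, at a phase that may be random and may depend on earlier outcomes. Let $N_\eta(d,r,\epsilon)$ be the least number of copies with which such an experiment can return an estimate obeying $\|\hat\varrho-\varrho\|_1\le\epsilon$ with probability at least $0.99$, for every $\varrho\in\mathcal S(d,r)$.

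Throughout, $\|\cdot\|_p$ is the Schatten norm, and $c,C$ are positive absolute constants that may change from line to line. Our main result is the pair of bounds

$$
N_1(d,r,\epsilon)\le C\min\left\{\frac{(rd)^{3/2}}{\epsilon^2},\ \frac{r^2d\,\log^6 d}{\epsilon^4}\right\}\qquad(1\le r\le d,\ \ \epsilon\le1),\tag{1}
$$

$$
N_1(d,r,\epsilon)\ge c\min\left\{\frac{(rd)^{3/2}}{\epsilon^2},\ \frac{r^2d}{\epsilon^4}\right\}\qquad(4\le r\le d,\ \ \epsilon\le c).\tag{2}
$$

The two regimes in Eq. (2) meet at $\epsilon=(r/d)^{1/4}$. Below this value the bounds agree up to a constant.

The strongest earlier estimate of the kernel that we know [2] implies $O(rd^{7/3}/\epsilon^2)$ copies, hence $O(d^{10/3}/\epsilon^2)$ at full rank. Finding lower bounds was posed as an open problem in Ref. [3]. With arbitrary single-copy measurements the cost is of order $r^2d/\epsilon^2$ [4–6]. Homodyne detection is therefore optimal at full rank. At lower rank it loses a factor $\min\{\sqrt{d/r},\epsilon^{-2}\}$, up to logarithms.

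Some cases remain open. We do not know whether the logarithms in Eq. (1) are needed. For $r=2,3$ we obtain the matching lower bound only when $\epsilon$ is below a threshold depending on $d$, and for $r=1$ we prove only the upper bound.

A reader who wants only the procedures will find them in Sec. 7. Section 2 bounds the kernel, and Secs. 3 and 4 derive the two terms of Eq. (1). Section 5 proves Eq. (2), and Sec. 6 treats inefficient detectors. Earlier work, including the origin of the techniques we use, is discussed in Sec. 8.

## 2. The tomographic kernel

We use the quadrature $X_\phi=(a^\dagger e^{i\phi}+ae^{-i\phi})/\sqrt2$, which is $\sqrt2$ times that of Ref. [1]. In its eigenbasis $|n\rangle$ has wave function $e^{-in\phi}\psi_n(x)$, where $\psi_n$ is the normalized Hermite function. The characteristic function $\chi_A(t,\phi)=\mathrm{Tr}[Ae^{itX_\phi}]$ obeys the Plancherel identity

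$$
\int_0^\pi d\phi\int dt\,|t|\,|\chi_A(t,\phi)|^2=2\pi\|A\|_2^2 .\tag{3}
$$

Let $P$ project onto $\mathcal H_d$. The usual kernels of all the matrix elements in $\mathcal H_d$ form the Hermitian matrix

$$
K(x,\phi)=\int dt\,\frac{|t|}2\,Pe^{it(X_\phi-x)}P .\tag{4}
$$

If $\phi$ is uniform in $[0,\pi)$ and $x$ is the outcome of $X_\phi$ on any state $\varrho$, the tomographic formula [1] reads

$$
\mathbb E\,K=P\varrho P.\tag{5}
$$

All projectors below act within $\mathcal H_d$, and we write $Q^\perp=P-Q$.

### 2.1. Hermite functions

We need three bounds on $\kappa_m(x)=\sum_{n<m}\psi_n(x)^2$.

The number $\kappa_d(x)$ is the largest value of $|f(x)|^2$ among normalized wave functions in $\mathcal H_d$. For these, $|f(x)|^2\le\int|ff'|\le\|f'\|$ and $\|f'\|^2\le\langle2a^\dagger a+1\rangle\le2d$. Hence

$$
\kappa_d(x)\le\sqrt{2d}.\tag{6}
$$

Next recall the recurrence $\sqrt{n+1}\,\psi_{n+1}=\sqrt2\,x\psi_n-\sqrt n\,\psi_{n-1}$. If $u=|x|/\sqrt{2m}\ge1$, induction gives $|\psi_{n+1}|\ge(2u-1)|\psi_n|\ge u|\psi_n|$ for all $n<m$. Therefore

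$$
\kappa_m(x)\le\frac{2m^2}{x^2}\,\psi_m(x)^2\qquad(x^2\ge2m).\tag{7}
$$

The recurrence also gives, by induction on $m$,

$$
\kappa_m=m(\psi_m^2+\psi_{m-1}^2)-\sqrt{2m}\,x\,\psi_m\psi_{m-1}.
$$

For $x^2\le2m$ this is at most $2m(\psi_m^2+\psi_{m-1}^2)$, and Eq. (7) gives the same bound elsewhere. Taking $m=d-1$ and adding $\psi_{d-1}^2$, we obtain

$$
\kappa_d\le2d\,(\psi_{d-1}^2+\psi_{d-2}^2).\tag{8}
$$

### 2.2. A positive envelope

We bound $K$ as an operator, without estimating its entries. Since $a$ preserves $\mathcal H_d$ and has norm at most $\sqrt d$ there, normal ordering gives

$$
\|Pe^{itX_\phi}P\|_\infty\le e^{-t^2/4+|t|\sqrt{2d}}.
$$

This is at most $e^{-t^2/8}$ when $|t|\ge T\equiv12\sqrt d$. Introduce the Fejér kernel

$$
w(u)=\int dt\,(T-|t|)_+\,e^{itu}=\frac{4\sin^2(Tu/2)}{u^2},\qquad\int w(u)\,du=2\pi T .
$$

The function $(T-|t-T|)_++(T-|t+T|)_+$ equals $|t|$ for $|t|\le T$, and lies between $0$ and $|t|$ elsewhere. Substituting it for $|t|$ in Eq. (4) gives

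$$
K=P\cos[T(X_\phi-x)]\,w(X_\phi-x)\,P+R,\qquad\|R\|_\infty\le\int_T^\infty te^{-t^2/8}dt<1 .
$$

Define the *envelope*

$$
B(x,\phi)=P\,w(X_\phi-x)\,P+P.\tag{9}
$$

Then $-B\le K\le B$, and Eq. (6) gives

$$
\mathrm{Tr}\,B=\int w(y-x)\kappa_d(y)\,dy+d\le108\,d.\tag{10}
$$

We can write $K=B^{1/2}OB^{1/2}$ with $O$ a Hermitian contraction. Consequently, for every projector $Q$,

$$
KQK\le\mathrm{Tr}[QB]\;B,\qquad\|QKQ\|_1\le\mathrm{Tr}[QB].\tag{11}
$$

In particular, $\|K(x,\phi)\|_1\le108\,d$ for every datum.

### 2.3. The average envelope

The fluctuations of the kernel are governed by $U=\mathbb E\,B$. We derive two bounds on it, both valid for every state $\varrho$.

The first limits the number of large eigenvalues. Let $Q$ be a projector of rank $s$, and let $\mu=w/(2\pi T)$, a probability density. Then $\mathrm{Tr}[QU]=2\pi T\,I+s$, where

$$
I=\mathbb E\,\mathrm{Tr}[Q\,\mu(X_\phi-x)]=\frac1{2\pi^2}\int_0^\pi d\phi\int dt\,\Big(1-\frac{|t|}T\Big)_+\overline{\chi_\varrho}\;\chi_Q .
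$$

Split the integrand using $1=(1-e^{-t^2/2})+e^{-t^2/2}$. Since $1-e^{-t^2/2}\le|t|$, the Cauchy–Schwarz inequality and Eq. (3) bound the first part by $\|\varrho\|_2\|Q\|_2/\pi\le\sqrt s$.

For the second part we use the Husimi function $H_A(z)=\langle z|A|z\rangle/2\pi$, where $|z\rangle$ is the coherent state centered at $z\in\mathbb R^2$. Its Fourier transform along $e_\phi=(\cos\phi,\sin\phi)$ is $e^{-t^2/4}\chi_A$. The second part therefore equals

$$
\int d^2z\,H_\varrho(z)\int du\,\mu(u)\;\frac1\pi\int_0^\pi d\phi\int dv\;H_Q(z+ue_\phi+ve_\phi^\perp).
$$

Here $H_\varrho$ is a probability density, $0\le H_Q\le1/2\pi$, and $\int H_Q=s$. In the integral over $(\phi,v)$, the range $|v|\le\sqrt s$ contributes at most $\sqrt s$. On each of the ranges $v>\sqrt s$ and $v<-\sqrt s$, the map $(\phi,v)\mapsto ue_\phi+ve_\phi^\perp$ is injective with Jacobian $|v|$. Each of them thus contributes at most $s/\sqrt s$.

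The second part is then at most $3\sqrt s/\pi$. Hence $I\le2\sqrt s$, and

$$
\mathrm{Tr}[QU]\le C\sqrt{sd}.\tag{12}
$$

The second bound says that envelopes at different phases overlap little. For complex $|\xi|<1$, Mehler's formula reads

$$
\sum_{n\ge0}\xi^n\psi_n(x)\psi_n(y)=\frac{1}{\sqrt{\pi(1-\xi^2)}}\exp\left[-\frac{1-\xi}{1+\xi}\frac{(x+y)^2}4-\frac{1+\xi}{1-\xi}\frac{(x-y)^2}4\right].
$$

The exponent has nonpositive real part. At $\xi=e^{-1/d+i\theta}$ the modulus of the sum is therefore at most $g(\theta)=C(1/d+|\sin\theta|)^{-1/2}$.

Now convolve the sum in $\theta$, using the normalized measure on $[-\pi,\pi]$, with

$$
h(\theta)=\sum_{n<d}e^{n/d+in\theta},\qquad|h(\theta)|\le\frac{C}{1/d+|\theta|}.
$$

This truncates the sum at $n<d$ and removes the damping, so that

$$
\Big|\sum_{n<d}e^{in\theta}\psi_n(x)\psi_n(y)\Big|\le F(\theta)\equiv(|h|*g)(\theta)\qquad\text{for all }x,y.
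$$

Young's inequality gives $\|F\|_{L^2}^2\le\|h\|_{L^1}^2\|g\|_{L^2}^2\le C\log^3d$. Evaluating the trace in the two quadrature bases, we find

$$
\mathrm{Tr}[P\,w(X_\phi-x)\,P\,w(X_{\phi'}-x')]\le(2\pi T)^2F(\phi'-\phi)^2 .
$$

The other terms of $\mathrm{Tr}[B(x,\phi)B(x',\phi')]$ are at most $Cd$, by Eq. (10). Averaging over the datum $(x',\phi')$ gives

$$
\mathrm{Tr}[B(x,\phi)\,U]\le\Gamma\equiv Cd\log^3d\qquad\text{for all }x,\phi.\tag{13}
$$

We shall need one consequence. Put $y=\mathrm{Tr}[QB]$ and $D=\mathbb E[yB]$, and let primes refer to an independent datum. Since $\mathrm{Tr}[BB']\ge0$ and $yy'\le(y^2+y'^2)/2$,

$$
\|D\|_2^2=\mathbb E\big(yy'\,\mathrm{Tr}[BB']\big)\le\Gamma\,\mathbb E y^2 .
$$

Also $\mathbb Ey^2=\mathrm{Tr}[QD]\le\sqrt s\,\|D\|_2$. Combining the two inequalities,

$$
\mathbb E\,(\mathrm{Tr}[QB])^2\le s\,\Gamma.\tag{14}
$$

## 3. Statistical errors of plain averaging

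The plain average $L=N^{-1}\sum_iK(x_i,\phi_i)$ need not be a state. As in Refs. [4, 7], we replace it by

$$
\hat\varrho=(L-\lambda P)_+,\tag{15}
$$

with $\lambda$ chosen to give unit trace. We measure the error of $L$ in the Ky Fan norm $\|\cdot\|_{(r)}$, the sum of the $r$ largest singular values.

### 3.1. Fluctuations of the average

Let $Z=L-P\varrho P$, and let $v_1\ge v_2\ge\cdots$ be the eigenvalues of $V=\mathbb EK^2$. Equations (10) and (11) give $V\le108\,d\,U$. By Eq. (12),

$$
jv_j\le v_1+\dots+v_j\le b\sqrt j,\qquad b=Cd^{3/2}.
$$

Let $\Pi$ project onto the first $r$ eigenvectors of $V$, and write

$$
Z=\Pi Z+\Pi^\perp Z\Pi+\Pi^\perp Z\Pi^\perp .
$$

The first two terms have trace norm at most $\sqrt r\,\|\Pi Z\|_2$, and $\mathbb E\|\Pi Z\|_2^2\le\mathrm{Tr}[\Pi V]/N$. Each contributes at most $r^{3/4}\sqrt{b/N}$ to $\mathbb E\|Z\|_{(r)}$.

For the last term we use the matrix Rosenthal inequality [8, Corollary 7.4]. It states that independent, bounded, centered Hermitian matrices $Y_i$ obey

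$$
\Big(\mathbb E\big\|\sum_iY_i\big\|_8^8\Big)^{1/8}\le C\,\Big\|\Big(\sum_i\mathbb EY_i^2\Big)^{1/2}\Big\|_8+C\Big(\sum_i\mathbb E\|Y_i\|_8^8\Big)^{1/8}.
$$

Take $Y_i=\Pi^\perp(K_i-\mathbb EK)\Pi^\perp$. Then $\|Y_i\|_8\le Cd$ and $\mathbb EY_i^2\le\Pi^\perp V\Pi^\perp$. Moreover, $\sum_{j>r}v_j^4\le b^4/r$. Since $\|A\|_{(r)}\le r^{7/8}\|A\|_8$, we get

$$
\mathbb E\|\Pi^\perp Z\Pi^\perp\|_{(r)}\le Cr^{3/4}\sqrt{b/N}+Cd\,(r/N)^{7/8}.
$$

The ratio of the second term to the first is at most $C(d/N)^{3/8}$. Thus, for every state $\varrho$ and every $N\ge d$,

$$
\mathbb E\|L-P\varrho P\|_{(r)}\le C\frac{(rd)^{3/4}}{\sqrt N}.\tag{16}
$$

### 3.2. Restoring positivity

Fix $\sigma\in\mathcal S(d,r)$, and put $W=L-\sigma$ and $D=\hat\varrho-\sigma$. Let $S$ project onto the support of $\hat\varrho$, and let $s$ be its rank. The positive and negative parts $D_+$ and $D_-$ have ranks at most $s$ and $r$, respectively, and both have trace $\|D\|_1/2$. From $1=\mathrm{Tr}[S(\sigma+W-\lambda P)]$ we get $s\lambda\le\|W\|_{(s)}$.

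Suppose first that $\lambda\le0$ or $s\ge r$. Then $r\max\{\lambda,0\}\le\|W\|_{(r)}$. The inequality $\hat\varrho\ge L-\lambda P$ gives $-D\le\lambda P-W$, so $\mathrm{Tr}D_-\le2\|W\|_{(r)}$.

In the remaining case $\lambda>0$ and $s<r$. The identity $\hat\varrho=L-\lambda S-S^\perp LS^\perp$ gives $D\le W-S^\perp WS^\perp$, so $\mathrm{Tr}D_+\le2\|W\|_{(r)}$.

In both cases, and for any Hermitian $L$,

$$
\|\hat\varrho-\sigma\|_1\le4\|L-\sigma\|_{(r)}.\tag{17}
$$

Together with Eq. (16), this shows that for every state $\varrho$, every $r\le d$ and every $N\ge d$,

$$
\mathbb E\|\hat\varrho-\varrho\|_1\le5\min_{\sigma\in\mathcal S(d,r)}\|\varrho-\sigma\|_1+C\frac{(rd)^{3/4}}{\sqrt N}.\tag{18}
$$

Markov's inequality now gives the first term of Eq. (1). Notice that the estimator does not need to know $r$, and that the assumptions on rank and cutoff need only hold approximately.

## 4. Subspace tomography

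At moderate accuracy it pays to locate the state before reconstructing it. We shall see that the large fluctuations of $K$ connect eigenspaces of $U$ with very different eigenvalues. The corresponding matrix elements can be ignored while searching for the support.

Let $\varrho\in\mathcal S(d,r)$, and divide the data into three batches, each of size

$$
\nu=\lceil Cr^2d\,\log^6d/\epsilon^4\rceil .
$$

We use the matrix Bernstein inequality [9] in the following form. If $Y$ is a random Hermitian $d\times d$ matrix with $\|Y\|_\infty\le\beta$ and $\|\mathbb EY^2\|_\infty\le v$, the average $\bar Y$ of $\nu$ independent copies obeys

$$
\Pr\big(\|\bar Y-\mathbb EY\|_\infty>\zeta\big)\le2d\exp\left[-\frac{\nu\zeta^2}{2v+2\beta\zeta}\right].\tag{19}
$$

With a large enough constant in $\nu$, each step below fails with probability at most $1/300$, given that the previous steps succeeded.

### 4.1. Choosing the blocks

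Let $\hat U$ be the average of $B$ over the first batch. Since $U\ge P$, Eq. (19) applies to $Y=U^{-1/2}BU^{-1/2}$ with $\beta=v=108\,d$ and $\zeta=1/2$. It yields

$$
\tfrac12U\le\hat U\le\tfrac32U .
$$

The spectrum of $\hat U$ lies in $[1,108\,d]$. Let $\Pi_j$ be its spectral projector for $[2^j,2^{j+1})$. There are $J\le C\log d$ such blocks. Since $\Pi_j\le2^{-j}\hat U$, Eq. (13) gives $\mathrm{Tr}[\Pi_jB]\le\frac32\,2^{-j}\Gamma$ for every datum. Moreover, $\Pi_jU\Pi_j\le2^{j+2}\Pi_j$. For a fresh datum, Eq. (11) then gives

$$
\mathbb E\,(\Pi_jK\Pi_j)^2\le\tfrac32\,2^{-j}\Gamma\;\Pi_jU\Pi_j\le6\Gamma\,\Pi_j.\tag{20}
$$

The variance within each block is thus nearly linear in $d$.

### 4.2. Finding the support

Write $\mathcal P(A)=\sum_j\Pi_jA\Pi_j$, and set $s=rJ$ and $\zeta=\epsilon^2/(128s)$. Let $L_2$ be the plain average over the second batch. We apply Eq. (19) to $Y=\mathcal P(K)$, with $v=6\Gamma$ and $\beta=108\,d$. Since $\nu\ge C\Gamma\zeta^{-2}\log d$, it gives

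$$
\|\mathcal P(L_2)-\mathcal P(\varrho)\|_\infty\le\zeta .
$$

Let $S$ project onto the eigenvectors of $\mathcal P(L_2)$ with eigenvalues above $\zeta$. The state $\mathcal P(\varrho)$ has rank at most $s$, and hence so does $S$. The operator $S^\perp\mathcal P(\varrho)S^\perp$ has rank at most $s$ and norm at most $2\zeta$. Because $S$ commutes with every $\Pi_j$,

$$
\mathrm{Tr}[S^\perp\varrho]=\mathrm{Tr}[S^\perp\mathcal P(\varrho)]\le2s\zeta .
$$

Applying the Cauchy–Schwarz inequality to $\varrho-S\varrho S=S^\perp\varrho+S\varrho S^\perp$, we conclude that

$$
\|\varrho-S\varrho S\|_1\le2\sqrt{2s\zeta}=\epsilon/4 .
$$

### 4.3. Recovering the coherences

Let $L_3$ be the plain average over the third batch. Equations (11) and (14) give

$$
\mathbb E\|S(L_3-\varrho)S\|_1^2\le\frac s\nu\,\mathbb E\|SKS\|_2^2\le\frac{s^2\Gamma}\nu .
$$

By Markov's inequality, this error is also at most $\epsilon/4$ with the required probability. Thus $SL_3S$ is within $\epsilon/2$ of $\varrho$, and a state nearest to it in trace norm is within $\epsilon$. This completes the proof of Eq. (1).

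## 5. Limits of homodyne detection

We now show that adaptive phases and other data processing, maximum likelihood included, cannot improve these powers. The obstacle is the coherence between levels with few photons and levels with many. It is visible only where their wave functions overlap, and this region is small at every phase.

### 5.1. A family of states

For $r\ge4$, set

$$
k=\lfloor r/4\rfloor,\qquad\sigma=\tfrac13\big(|k\rangle\langle k|+|d-2\rangle\langle d-2|+|d-1\rangle\langle d-1|\big).
$$

For $r=2,3$, set $k=1$ and $\sigma=|1\rangle\langle1|$. In both cases $\ell=d-k\ge d/2$, and the quadrature density of $\sigma$ obeys $p_\sigma\ge\psi_k^2/3$.

Put $\tau=12000\,\epsilon$, assume $\tau\le1/2$, and let $\delta=\tau/\sqrt d$. Consider real $\ell\times k$ matrices $M$ with entries $|M_{nm}|\le\delta$, indexed by $0\le m<k\le n<d$. They satisfy $\|M\|_2^2\le k\tau^2$. Define

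$$
|f_m\rangle=|m\rangle+\sum_nM_{nm}|n\rangle,\qquad\varrho_M=\frac1{2k}\sum_{m<k}|f_m\rangle\langle f_m|+\frac12\Big(1-\frac{\|M\|_2^2}k\Big)\sigma.\tag{21}
$$

Each $\varrho_M$ belongs to $\mathcal S(d,r)$. Its block with rows $n\ge k$ and columns $m<k$ is $M/2k$.

### 5.2. The information in one datum

Fix a phase, let $f_m(x)$ denote the wave functions at that phase, and put $q=k^{-1}\sum_m|f_m(x)|^2$. The outcome density $p$ of $\varrho_M$ obeys $p\ge(q+p_\sigma)/4$, and

$$
\frac{\partial p}{\partial M_{nm}}=\frac1k\,\mathrm{Re}\big[\overline{f_m}\,e^{-in\phi}\psi_n\big]-\frac{M_{nm}}k\,p_\sigma .
$$

The squares of these derivatives sum to at most $(2/k)(q\kappa_d+\tau^2p_\sigma^2)$. The trace of the Fisher information matrix is therefore

$$
\mathcal I\le\frac8k\left[\int dx\,\kappa_d\,\frac q{q+p_\sigma}+\tau^2\right].\tag{22}
$$

We have $q\le2q_0+2q_1$, where

$$
q_0=\frac{\kappa_k}k,\qquad q_1=\frac1k\sum_m\Big|\sum_nM_{nm}e^{-in\phi}\psi_n\Big|^2 .
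$$

Here $\int q_1\le\tau^2$ and $q_1\le\tau^2\kappa_d$. The integral in Eq. (22) is at most $I_0+I_1$, with

$$
I_j=\int dx\,\kappa_d\min\{1,2q_j/p_\sigma\}.
$$

Equation (7) and $p_\sigma\ge\psi_k^2/3$ give $\min\{1,2q_0/p_\sigma\}\le\min\{1,12k/x^2\}$. By Eq. (6),

$$
I_0\le\sqrt{2d}\cdot4\sqrt{12k}\le20\sqrt{kd}.
$$

For $r\ge4$, Eq. (8) gives $\kappa_d\le6d\,p_\sigma$, so $I_1\le12\,d\tau^2$. Hence, for every $M$ and every phase,

$$
\mathcal I\le\mathcal I_*\equiv\frac{160\,d}k\left(\sqrt{k/d}+\tau^2\right).\tag{23}
$$

For $r=2,3$ we use instead $I_1\le\int\kappa_d\min\{1,2\tau^2\kappa_d/\psi_1^2\}$. This bound is independent of $M$ and $\phi$, and it vanishes as $\tau\to0$ by dominated convergence. For $\tau$ below a threshold depending on $d$, we may thus take $\mathcal I_*=176\sqrt d$.

### 5.3. From information to accuracy

In an adaptive experiment each phase is chosen from the previous record. The scores of successive data have zero conditional mean and are therefore uncorrelated. It follows that the Fisher matrix of the whole record has trace at most $N\mathcal I_*$.

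Draw the entries of $M$ independently with density $\delta^{-1}\cos^2(\pi u/2\delta)$ on $[-\delta,\delta]$. This density vanishes at the endpoints and has Fisher information $\pi^2/\delta^2$. The likelihood is a polynomial in $M$ and is positive almost everywhere. The van Trees inequality [10] then states that every estimator $\hat M$, biased or not, satisfies

$$
\mathbb E\|\hat M-M\|_2^2\ge\frac{(k\ell)^2}{N\mathcal I_*+\pi^2k\ell/\delta^2}.\tag{24}
$$

Suppose that an experiment reaches accuracy $\epsilon$ with $N\mathcal I_*\le\pi^2k\ell/\delta^2$. Given its record, including any random choices, draw $M'$ from the posterior distribution independently of $M$. Put $\Delta=M-M'$. Applying Eq. (24) to the posterior mean gives

$$
\mathbb E\|\Delta\|_2^2\ge k\ell\delta^2/\pi^2 .
$$

On the other hand, $2k$ times the relevant block of $\hat\varrho$ is within $2k\epsilon$ of $M$ in trace norm, with probability at least $0.99$. The same holds for $M'$, which has the same joint law with the record. Thus $\|\Delta\|_1\le4k\epsilon$ with probability at least $0.98$.

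On this event we use $\|\Delta\|_2^2\le\|\Delta\|_1^{2/3}\|\Delta\|_4^{4/3}$, and outside it we use $\|\Delta\|_2^2\le4k\ell\delta^2$. In the sum

$$
\|M\|_4^4=\sum M_{nm}M_{n'm}M_{n'm'}M_{nm'},
$$

only terms with $n=n'$ or $m=m'$ have nonzero mean. Hence $\mathbb E\|\Delta\|_4^4\le16\,\mathbb E\|M\|_4^4\le16k\ell d\,\delta^4$. Altogether,

$$
\frac{k\ell\delta^2}{\pi^2}\le0.08\,k\ell\delta^2+(4k\epsilon)^{2/3}(16k\ell d\,\delta^4)^{1/3}.
$$

Since $\pi^{-2}-0.08>1/50$ and $\ell\ge d/2$, this implies $\tau^2\le1.28\times10^8\epsilon^2$. That contradicts the choice of $\tau$. Every successful experiment must therefore have

$$
N>\frac{\pi^2k\ell}{\delta^2\,\mathcal I_*}\ge\frac{\pi^2kd^2}{2\tau^2\,\mathcal I_*}.
$$

Inserting Eq. (23) and $k\ge r/8$ proves Eq. (2). For $r=2,3$ we obtain $N\ge cd^{3/2}/\epsilon^2$ when $\epsilon$ is below a threshold depending on $d$.

These bounds also hold if each copy is squeezed or displaced before detection. Such operations only turn a quadrature into an affine function of another quadrature.

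## 6. Noise deconvolution at any efficiency

After rescaling its outcomes, a detector of known efficiency $\eta$ acts as an ideal detector preceded by the loss channel

$$
\Lambda(A)=\sum_j\frac{(1-\eta)^j}{j!}\,\eta^{a^\dagger a/2}a^jA\,a^{\dagger j}\eta^{a^\dagger a/2}.
$$

Its data can be simulated by adding noise to ideal data, so Eq. (2) holds for every $\eta$.

### 6.1. Inverting the loss

The channel preserves the operators on $\mathcal H_d$. There it is the exponential of the nilpotent map $A\mapsto(1-\eta)aAa^\dagger$, followed by multiplication on both sides by $\eta^{a^\dagger a/2}$. Its inverse is the finite sum [11]

$$
\Lambda^{-1}(A)=\sum_{j<d}(-1)^jE_jAE_j^\dagger,\qquad E_j|n\rangle=\sqrt{\binom nj(1-\eta)^j\eta^{-n}}\;|n-j\rangle.\tag{25}
$$

Put $G=(2-\eta)/\eta$. The operator $\sum_jE_j^\dagger E_j$ is diagonal with entries $G^n\le G^d$. The operator $\sum_jE_jE_j^\dagger$ is also diagonal, and its $m$th entry is

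$$
\sum_{n=m}^{d-1}G^n\binom nm\frac{(1-\eta)^{n-m}}{(2-\eta)^n}\le G^{d-1}(2-\eta)\le G^d .
$$

In the first inequality we bounded $G^n$ by $G^{d-1}$ and summed the negative binomial series.

These two bounds show that $\Lambda^{-1}$ increases the trace norm and the operator norm by at most a factor $G^d$. The same holds for the Ky Fan norm, because $\|A\|_{(r)}$ is the minimum of $\|A'\|_1+r\|A''\|_\infty$ over decompositions $A=A'+A''$.

Equation (16) makes no assumption on the rank, so it applies to $\Lambda(\varrho)$. Using $\Lambda^{-1}(L)$ in place of $L$ in Eqs. (15) and (17), we obtain

$$
N_\eta(d,r,\epsilon)\le C\left[1+\frac{2(1-\eta)}\eta\right]^{2d}\frac{(rd)^{3/2}}{\epsilon^2}\qquad(0<\eta\le1,\ \ \epsilon\le1).\tag{26}
$$

### 6.2. The cost of the loss

An exponential factor cannot be avoided at full rank. Put $\gamma=3-2\eta$, and define a diagonal operator $\Delta$ through the generating function

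$$
\sum_n\Delta_{nn}z^n=\frac{(z-1)\,[z-2(1-\eta)]^{d-2}}{2\gamma^{d-2}}.
$$

The coefficients alternate in sign. Evaluating at $z=\pm1$ gives $\mathrm{Tr}\,\Delta=0$ and $\|\Delta\|_1=1$.

Loss replaces $z$ by $1-\eta+\eta z$, which turns the numerator into $\eta(z-1)[\eta z-(1-\eta)]^{d-2}$. The moduli of the entries of $\Lambda(\Delta)$ are thus generated by

$$
\gamma^{2-d}\;\frac{\eta+\eta z}2\,(1-\eta+\eta z)^{d-2}.
$$

Let $\sigma_0$ be the equal mixture of $|d-2\rangle$ and $|d-1\rangle$. The entries of $\Lambda(\sigma_0)$ are generated by $\frac12(2-\eta+\eta z)(1-\eta+\eta z)^{d-2}$. Comparing coefficients gives $|\Lambda(\Delta)|\le\gamma^{2-d}\Lambda(\sigma_0)$.

For $\epsilon\le1/4$, the operators

$$
\varrho_\pm=\tfrac12\sigma_0+\tfrac12|\Delta|\pm2\epsilon\Delta
$$

are states at distance $4\epsilon$. After the loss they are diagonal, so every measurement on them can be simulated from photon counts. Since $\Lambda(\varrho_-)\ge\Lambda(\sigma_0)/2$, the $\chi^2$ divergence of the two count distributions is at most $32\epsilon^2\gamma^{4-2d}$. The same bound holds for their relative entropy.

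A successful experiment distinguishes $\varrho_\pm$ with error at most $0.01$. By Pinsker's inequality this requires a total relative entropy larger than one. Therefore

$$
N_\eta(d,d,\epsilon)\ge\frac{[1+2(1-\eta)]^{2d-4}}{32\,\epsilon^2}\qquad(\epsilon\le1/4).\tag{27}
$$

The exponential rates in Eqs. (26) and (27) agree to first order in $1-\eta$, although we have not determined the exact rate. At fixed $\epsilon\le1/4$, the full-rank cost is polynomial in $d$ if and only if $1-\eta=O(\log d/d)$.

## 7. Reconstruction step by step

Both methods use ordinary homodyne data, taken at independent uniform phases.

**Plain averaging, for high accuracy or high rank.**

1. Average the kernel (4) over the data.
2. If $\eta<1$, apply the map (25) to the average. This step assumes that the state is supported in $\mathcal H_d$.
3. Shift the eigenvalues and discard the negative ones, as in Eq. (15).

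**Subspace tomography, for moderate accuracy and low rank ($\eta=1$).**

1. Average the envelope (9) over one third of the data. Group its eigenvectors into $J$ blocks according to the dyadic intervals containing their eigenvalues.
2. Average the kernel over the second third, and keep only the diagonal blocks. Select the eigenvectors with eigenvalues above $\epsilon^2/(128rJ)$.
3. Average the kernel over the last third, restrict it to the selected subspace, and return a nearest state.

The numerical constants were chosen to keep the proofs short and have not been optimized.

## 8. History of the problem

Homodyne tomography goes back to Vogel and Risken [12]. Kernels that give the density matrix directly, and the threshold $\eta>1/2$ for their deconvolution, are due to D'Ariano, Macchiavello, Paris, Leonhardt and Paul [13]. Artiles, Gill and Guţă [2] proved the estimate $\|K\|_2^2=O(d^{7/3})$, which is still used in recent work [14] and which Sec. 2.2 improves to $O(d^2)$.

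Minimax rates were later found for the Wigner function at a point [15]. Aubry, Butucea and Meziani [16] showed that the density matrix can be estimated at every efficiency, with Hilbert–Schmidt upper bounds under decay assumptions. Low-rank recovery for continuous variables was studied through compressed sensing in Ref. [17].

The growth of the cost with the cutoff was taken up in the language of classical shadows [3, 18]. Gandhari *et al.* [3] obtained $O(d^{13/3}\log d/\epsilon^2)$ copies and observed much better scaling in simulations. Yang, Sun and Zhou [19] bounded the variance for a single observable of unit norm by $O(d^4)$. For the ideal continuous measurement considered here, Sec. 2.2 gives $O(d^2)$. Fernandes *et al.* [20] compared the Cramér–Rao bounds of homodyne and heterodyne detection for particular states.

Several of our tools come from other settings. Equation (17) is a Ky Fan version of the projection estimate of Guţă, Kahn, Kueng and Tropp [4]. The overlap argument behind Eqs. (13) and (14) follows Córdoba's treatment of thin rectangles in the plane [21]. Tilting the support of a state and applying the van Trees inequality is the method of Butucea, Guţă and Kypraios [22], which Nayak and Zhou [6] developed for adaptive measurements. The inverse loss channel also appears in error cancellation [23], and generating functions give lower bounds in the classical problem of lossy population recovery [24].

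To our knowledge, the envelope bounds, the block construction of Sec. 4, the homodyne information bound (23), and the resulting rates (1) and (2) are new.
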